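\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Infinitely Many Eigenvalues and Bifurcation Points\\
for the Maximum of Two Laplacians in General Domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

We prove that, in every bounded Lipschitz domain of $\R^N$, $N\ge2$, the Bellman operator $\max\{-\Delta,-\Delta/\alpha\}$ has an unbounded sequence of Dirichlet eigenvalues for each fixed $\alpha$ above a threshold. Equivalently, every ray of the positive quadrant that is close enough to an axis meets the Fu\v c\'{\i}k spectrum in an unbounded set. The eigenfunctions have any prescribed number of nodal domains. The eigenvalues satisfy a law of Weyl type, and each one is a bifurcation point.\footnote{{\bf AMS Subject Classification.} Primary 35P30, 35J60. Secondary 35B32, 35P20.}

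\section{Introduction}

Much is known about the two principal half-eigenvalues of a fully nonlinear, positively homogeneous elliptic operator, and very little about the rest of its spectrum. For Pucci's operators in a ball, Busca, Esteban and Quaas \cite{BEQ} found unbounded sequences of radial eigenvalues, indexed by the number of zeros, and showed that solutions bifurcate from all of them; see also \cite{EFQ}, \cite{II}. These are results on ordinary differential equations. One would like such a theory in domains without symmetry.

The simplest instance of this question, singled out in \cite{BEQ}, concerns the maximum of two linear operators:
\begin{equation}\label{EV}
\max\{-\Delta u,\,-\alpha^{-1}\Delta u\}=\mu u\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega .
\end{equation}
Here $\alpha>1$ and $\Omega\subset\R^N$, $N\ge2$, is bounded, open and connected. For $\mu>0$, problem (\ref{EV}) is the same as
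\begin{equation}\label{FU}
-\Delta u=\mu u^+-\alpha\mu u^-,\qquad u\in H^1_0(\Omega),
\end{equation}
where $u^\pm=\max\{\pm u,0\}$. So $\mu$ is an eigenvalue exactly when $(\mu,\alpha\mu)$ lies in the spectrum $\Sigma$ introduced by Fu\v c\'{\i}k \cite{F} and Dancer \cite{D}. The problem is variational but not odd, and Ljusternik--Schnirelmann theory does not apply.

Let $\lambda_1<\lambda_2<\cdots$ be the distinct Dirichlet eigenvalues of $-\Delta$. Besides the two lines through $(\lambda_1,\lambda_1)$, the set $\Sigma$ contains a first nontrivial curve, found by de Figueiredo and Gossez \cite{FG}. This gives three eigenvalues of (\ref{EV}) for each $\alpha$. Further curves have been constructed in the squares $(\lambda_{k-1},\lambda_{k+1})^2$, see \cite{GK}, \cite{Ru}, \cite{S}. Since $\lambda_{k+1}/\lambda_k\to1$, a ray other than the diagonal meets only finitely many of these squares.

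The work closest to ours is that of Molle and Passaseo \cite{MP}, who obtained infinitely many curves of $\Sigma$ asymptotic to the two lines. They fix a number of small nodal regions and then let one parameter tend to infinity. This does not show that any fixed ray meets infinitely many curves. As far as we know, there was no $\alpha\ne1$ for which (\ref{FU}) was known to have infinitely many eigenvalues in a general smooth domain. A recent account of the subject is in \cite{MP2}.

We assume that $\Omega$ is Lipschitz. Thus there are $L$ and $r_\Omega>0$ such that, in each ball of radius $r_\Omega$ centered on $\partial\Omega$, the set $\Omega$ is, up to a rotation, the epigraph of an $L$-Lipschitz function. Our main result is the following.

\begin{teo}\label{T1}
There is $\alpha_0=\alpha_0(\Omega)$ such that, for every $\alpha\ge\alpha_0$, problem (\ref{EV}) has eigenvalues
$$\lambda_1=\mu_0<\mu_1(\alpha)<\mu_2(\alpha)<\cdots,\qquad \mu_k(\alpha)\to\infty,$$
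with the following properties.

i) Each $\mu_k(\alpha)$ has an eigenfunction with exactly one positive nodal domain and exactly $k$ negative ones.

ii) Each $\mu_k$ is a continuous function on $[\alpha_0,\infty)$.

\noindent
Moreover, there is $\alpha_*$, depending only on $N$ and $L$, such that for every $\alpha\ge\alpha_*$ eigenvalues $\mu_k(\alpha)\to\infty$ satisfying i) exist for all large $k$.
\end{teo}

\begin{Remark}
1) For a $C^1$ domain one can take $L=1$, so that $\alpha_*$ depends only on the dimension.

2) By ii), $\Sigma$ contains infinitely many disjoint curves which all cross one fixed sector. Replacing $u$ by $-u$ gives the corresponding result for (\ref{FU}) with $0<\alpha\le1/\alpha_0$.
\end{Remark}

Next we describe the growth of these eigenvalues. Let $\Gamma(x)=\Gamma(|x|)$ be the fundamental solution of $-\Delta$, with $\Gamma(t)=\frac1{2\pi}\log\frac1t$ if $N=2$. Let $j$ be the first positive zero of the Bessel function $J_{N/2-1}$.

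\begin{teo}\label{T2}
For every $\tau\in(0,1)$ there is $M=M(\tau,\Omega)\ge\alpha_0$ such that, if $\alpha\ge M$ and $\mu_k(\alpha)\ge M$, then
$$1-\tau\le\frac{k}{\Gamma(j/\sqrt\alpha)\,|\Omega|\,\mu_k(\alpha)^{N/2}}\le1+\tau .$$
\end{teo}

Thus, for fixed large $\alpha$, $\mu_k(\alpha)$ is of order $(k/|\Omega|)^{2/N}$, as in the linear case. Finally we consider the bifurcation problem
\begin{equation}\label{BP}
\max\{-\Delta u,\,-\alpha^{-1}\Delta u\}=\mu u+f(u)\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega .
\end{equation}

\begin{teo}\label{T3}
Let $f\in C^1(\R)$ with $f(0)=f'(0)=0$, and let $\alpha\ge\alpha_0$, $k\ge1$. Then $(\mu_k(\alpha),0)$ is a limit in $\R\times C(\bar\Omega)$ of solutions $(\mu,u)$ of (\ref{BP}) such that $u$ has exactly one positive and $k$ negative nodal domains.
\end{teo}

\begin{Remark}
We do not treat $1<\alpha<\alpha_*$. Nor do we treat Pucci's operators, since the proofs use the variational form (\ref{FU}). We do not claim that the $\mu_k$ exhaust the spectrum, and Theorem \ref{T3} is a local result.
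\end{Remark}

The idea is to regard the negative nodal domains as $k$ small holes and to place them so as to make the first eigenvalue of the remaining set as large as possible. The optimal configuration gives an eigenfunction provided that the holes stay away from each other and from the boundary. The main difficulty is to prove this with $\alpha$ fixed and $k$ arbitrary. The holes then interact at long range, and the size of the eigenfunction could differ greatly from one hole to another. We use a Picone inequality, with constants independent of $k$, to estimate the effect of moving a single hole. We then apply this estimate to the badly placed hole at which the amplitude is largest.

Several ingredients come from earlier work. Maximizing over positions after minimizing over shapes is the scheme of \cite{MP} and of Cerami, Passaseo and Solimini \cite{CPS}. Our description of one hole is a variant of the dual formulation of the plasma problem of Berestycki and Brezis \cite{BB}. The last step of the separation argument adapts Lieb's mean value argument for Coulomb systems, see \cite{RS}. The constant in Theorem \ref{T2} is the one suggested by the crushed ice problem \cite{RT}.

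Section 2 deals with a single hole. Theorems \ref{T1} and \ref{T2} are proved in Section 3, and Theorem \ref{T3} in Section 4.

\section{The Energy of One Nodal Domain}

We use a small parameter $\rho>0$ and set
\begin{equation}\label{par}
\e=\frac1{\Gamma(j\rho)},\qquad a=\e^3,\qquad\theta=\e\rho^{2-N},\qquad\alpha=1+\frac1{a\rho^2}.
\end{equation}
Then $\alpha$ increases continuously to $\infty$ as $\rho$ decreases to $0$. The number $\theta$ is constant if $N\ge3$ and equals $\e$ if $N=2$. In both cases $\rho/\theta\to0$ and $a/\theta\to0$. If $R>0$ and
\begin{equation}\label{P}
-\Delta u=au-\rho^{-2}u^-,\qquad u\in H^1_0(R\Omega),
\end{equation}
then $u(R\,\cdot)$ solves (\ref{FU}) with $\mu=aR^2$.

From now on $c$ and $C$ are positive constants depending only on $N$ and $L$, and $\rho$ is small in terms of $N$ and $L$. The symbol $o(1)$ refers to $\rho\to0$, at a rate depending only on $N$ and $L$. In particular, {\em no estimate depends on the number of holes}.

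We write $B_t=B(0,t)$. The normalized surface measure on $\partial B(x,1)$ is $\omega_x$, and $\omega=\omega_0$. The first lemma is the source of convexity in our problem.

\begin{lem}\label{L21}
There is $K>j$ such that $\int h\,(\Gamma*h)\le(1-c)\int h^2$ for all $h\in L^2(B_K)$ orthogonal to the affine functions.
\end{lem}

\pf Since $\int h=0$, the best constant on $B_K$ is $(K/j)^2$ times the best constant on $B_j$. It suffices to show that the latter is less than $1$. Otherwise, by compactness, there are $\tau\in(0,1]$ and $h\ne0$, orthogonal to the affine functions, such that $\Gamma*h-\tau^{-2}h$ is affine in $B_j$.

By rotation invariance we may take $h=h_l(|y|)Y_l$, with $Y_l$ a spherical harmonic of degree $l$. As $-\Delta h=\tau^2h$, we may assume $h_l(t)=t^{-\nu}J_{\nu+l}(\tau t)$, where $\nu=N/2-1$. This function is positive on $(0,j)$, which contradicts the orthogonality if $l=0$ or $l=1$.

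If $l\ge2$, the affine function vanishes. Now $\Gamma*h$ is $C^1$ and is a multiple of $|y|^{2-N-l}Y_l$ outside $B_j$. Hence $t^{\nu+l}J_{\nu+l}(\tau t)$ has zero derivative at $t=j$, that is, $J_{\nu+l-1}(\tau j)=0$. This is impossible, because the first positive zero of $J_{\nu+l-1}$ exceeds $j$. \fin

We fix this $K$ and write $\|\cdot\|$ for the norm of $L^2(B_K)$. The possible shapes of a hole are described by
$$\mathcal P=\Big\{\sigma\in L^2(B_K):\ \sigma\ge0,\ \int\sigma=1,\ \int y\,\sigma(y)\,dy=0\Big\}.$$
Let $W$ be the radial solution of $-\Delta W=W^+$ in $\R^N$ which is positive exactly in $B_j$ and has $\int W^+=1$. Then $W^+\in\mathcal P$ and $W=\Gamma*W^+-\Gamma(j)$.

Let $G$ and $G_0$ be the inverses of $-\Delta-a$ and $-\Delta$ on $H^1_0(B_1)$. Their values are extended by zero outside $B_1$. Let $Pg(x)=\int P(x,\cdot)g\,d\omega$ be the solution of $-\Delta v=av$ in $B_1$ with boundary values $g$. The kernel $P$ is positive and bounded in $C^1$ for $|x|\le1/2$, and $P(0,\cdot)$ is a constant $1+O(a)$. For $\sigma\in L^2(B_K)$ put $\sigma_\rho(x)=\rho^{-N}\sigma(x/\rho)$ and
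$$p_\sigma=\int\sigma_\rho(x)P(x,\cdot)\,dx,\qquad\kappa(\sigma)=\e\int\big(\sigma_\rho\,G\sigma_\rho-\rho^2\sigma_\rho^2\big).$$
Green's formula gives
\begin{equation}\label{green}
(-\Delta-a)G\sigma_\rho=\sigma_\rho-p_\sigma\,\omega\quad\mbox{in }\R^N.
\end{equation}

\begin{lem}\label{L22}
If $h\in L^2(B_K)$ is orthogonal to the affine functions, then
\begin{equation}\label{hh}
|p_h|\le C\rho\|h\|,\qquad\kappa(h)\le-c\theta\|h\|^2 .
\end{equation}
Moreover $\kappa(W^+)=1+o(\theta)$, and for $\sigma\in\mathcal P$,
\begin{equation}\label{kk}
p_\sigma=P(0,\cdot)+O(\rho),\qquad\kappa(\sigma)\le1+o(\theta)-c\theta\|\sigma-W^+\|^2 .
\end{equation}
\end{lem}

\pf The statements on $p$ follow from the $C^1$ bound on $P$. As quadratic forms, $0\le G-G_0\le CaG_0$. By Dirichlet's principle, $\int h_\rho G_0h_\rho\le\int h_\rho(\Gamma*h_\rho)$. So (\ref{hh}) follows from Lemma \ref{L21} by scaling.

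On $B_{K\rho}\times B_{K\rho}$ the kernel of $G_0$ is $\Gamma(x-y)-\Gamma(1)+O(\rho)$. Also $\Gamma(\rho y)-\Gamma(\rho j)=\rho^{2-N}(\Gamma(y)-\Gamma(j))$ and $\e\Gamma(1)=o(\theta)$. Hence, for $\sigma\in\mathcal P$,
$$\kappa(\sigma)=1+\theta\kappa_0(\sigma)+o(\theta)(1+\|\sigma\|^2),\qquad\kappa_0(\sigma)=\int\sigma\,(\Gamma*\sigma-\Gamma(j)-\sigma).$$
We have $\kappa_0(W^+)=0$. With $h=\sigma-W^+$,
$$\kappa_0(\sigma)=-2\int W^-\sigma+\int h\,(\Gamma*h-h)\le-c\|h\|^2 .$$
This proves the remaining statements. \fin

For $g\in L^1(\omega)$, $g\ge0$, we define
$$\psi(g)=\inf\Big\{\kappa(\sigma)^{-1/2}\int p_\sigma g\,d\omega\ :\ \sigma\in\mathcal P,\ \kappa(\sigma)>0\Big\}.$$
The quantity $\e\psi(g)^2$ will be the energy of a hole surrounded by the values $g$. For $g\ne0$, $\psi(g)$ is almost linear in $g$, in the following sense.

\begin{lem}\label{L23}
Let $g\ge0$, $g\ne0$.

i) The infimum is attained at a unique $\sigma_g$, which depends continuously on $g$, and $\|\sigma_g-W^+\|=o(1)$, $\kappa(\sigma_g)=1+o(1)$. The function $\pi_g=\kappa(\sigma_g)^{-1/2}p_{\sigma_g}$ is bounded in $C^1$ and equals $1+o(1)$ uniformly.

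ii) If $\int g\,d\omega=1$, then $|\psi(g)-\psi(1)|\le\rho\|g-1\|_{L^1}^2$.

iii) Let $\phi\ge0$ have mean $\bar\phi$ and variance $V$ with respect to the probability measure $\psi(g)^{-1}\pi_g\,g\,\omega$. Then
$$\psi(g)^2(\bar\phi^2-V)\le\psi(\phi g)^2\le\psi(g)^2\bar\phi^2 .$$
\end{lem}

\pf We minimize $F_g(\sigma)=\log\int p_\sigma g\,d\omega-\frac12\log\kappa(\sigma)$ on the bounded convex set $\mathcal P\cap\{\kappa>0\}$. By Lemma \ref{L22}, its second derivative in a direction $h$ is at least $(c\theta-C\rho^2)\|h\|^2\ge c\theta\|h\|^2$. Also $F_g\to\infty$ as $\kappa\to0$. So there is a unique minimizer. Comparison with $W^+$ gives $\kappa(\sigma_g)\ge(1-C\rho)\kappa(W^+)=1+o(\theta)$, and the estimates in i) follow from (\ref{kk}).

Let $\int g\,d\omega=\int g'd\omega=1$ and $s=\|\sigma_g-\sigma_{g'}\|$. The Lipschitz constant of $F_{g'}-F_g$ is at most $C\rho\|g-g'\|_{L^1}$. Therefore
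$$0\le F_{g'}(\sigma_g)-F_{g'}(\sigma_{g'})\le-c\theta s^2+C\rho\|g-g'\|_{L^1}s .$$
This shows that $\sigma_g$ is continuous in $g$. Maximizing in $s$ and using $\rho/\theta\to0$, we also get
\begin{equation}\label{second}
0\le\int\pi_gg'\,d\omega-\psi(g')\le\rho\|g-g'\|_{L^1}^2 .
\end{equation}
By uniqueness $\sigma_1$ is radial, so $\pi_1\equiv\psi(1)$. Thus ii) is a case of (\ref{second}).

In iii) we may assume $\bar\phi>0$. The normalized multiples of $g$ and $\phi g$ differ by at most $C\sqrt V/\bar\phi$ in $L^1$. By (\ref{second}) and homogeneity,
$$0\le\psi(g)\bar\phi-\psi(\phi g)\le C\rho\,\psi(g)V/\bar\phi .$$
Multiplying by $\psi(g)\bar\phi+\psi(\phi g)\le2\psi(g)\bar\phi$ gives iii). \fin

By i), $\psi$ is Lipschitz in $L^1$. It also depends continuously on $\rho$, uniformly on bounded sets, because $\kappa$ and $p_\sigma$ do. We now show that the optimal shape solves (\ref{P}) up to a vector $\ell$.

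\begin{lem}\label{L24}
Let $g$ be positive and Lipschitz. Put
$$t=\e\psi(g)\kappa(\sigma_g)^{-1/2},\qquad q=t(\sigma_g)_\rho,\qquad u=Pg-Gq .$$
Then there is $\ell\in\R^N$ such that
\begin{equation}\label{cell}
q=\rho^{-2}(u+\ell\cdot x)^-\ \mbox{ in }B_{K\rho},\qquad\int q\nabla u=-\ell\int q .
\end{equation}
The function $u+\ell\cdot x$ is positive on $\partial B_{K\rho}$. The set $\rho^{-1}\{u<0\}$ is a small $C^1$ perturbation of $B_j$. On the boundary of $\{u<0\}$ we have $\nabla u\ne0$, and $u>0$ outside its closure.
\end{lem}

\pf The function $q$ minimizes $(\int q\,Pg)^2/\int(q\,Gq-\rho^2q^2)$ among nonnegative functions on $B_{K\rho}$ with zero first moments and positive denominator. Our choice of $t$ makes $\int q\,Pg$ equal to the denominator. Hence the gradient of the quotient at $q$ is $2(u+\rho^2q)$.

The first moments of nonnegative functions fill $\R^N$, so the multiplier rule applies. It gives $\ell$ with $u+\rho^2q+\ell\cdot x\ge0$, and equality where $q>0$. This is the first formula in (\ref{cell}).

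Let $w(y)=-u(\rho y)/(t\rho^{2-N})$, and note that $t\rho^{2-N}=(1+o(1))\theta\int g\,d\omega$. For a multiple $\ell'$ of $\ell$,
$$-\Delta w=a\rho^2w+\sigma_g,\qquad\sigma_g=(w-\ell'\cdot y)^+\ \mbox{ in }B_K .$$
The contribution of $Pg$ to $\nabla w$ is $O(\rho/\theta)$ on bounded sets. That of $G-G_0$ is $O(a\e^{-1/2})$ in $L^2$. Since $\sigma_g\to W^+$, we get $\nabla w\to\nabla W$ in $L^2_{loc}(\R^N)$ as $\rho\to0$. So $w-b\to W$ in $H^1_{loc}$ for suitable constants $b$.

The formula for $\sigma_g$ now shows that $b-\ell'\cdot y\to0$ in measure on $B_j$. Hence $b\to0$ and $\ell'\to0$. As $|\Delta w|\le2|w|+o(1)$, elliptic estimates give $w\to W$ in $C^1_{loc}$, uniformly in $g$. This proves the assertions on signs in $\bar B_{K\rho}$. In the rest of $B_1$, $u>0$ by the maximum principle. Finally, $q$ has compact support in $B_{K\rho}$, so $\int q(\nabla u+\ell)=-\rho^2\int q\nabla q=0$. \fin

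\section{Higher Eigenvalues in a General Domain}

Write $D=R\Omega$ and $d(z)=\mathrm{dist}(z,\R^N\setminus D)$. Let
$$r=\delta\e^{-1/2},$$
where $\delta=\delta(N,L)\in(0,1/10)$ is fixed in Lemma \ref{L32}. The constants used before that choice do not depend on $\delta$.

A finite set $X$ is {\em admissible} for $R$ if $d\ge r$ on $X$ and distinct points of $X$ are at distance at least $4$. A point $y$ is {\em free} if $d(y)\ge r$ and $\mathrm{dist}(y,X)\ge4$. For $w\in H^1_0(D)$, $w\ge0$, let $\psi_x(w)$ be the value of $\psi$ at the trace of $w(x+\cdot)$ on $\partial B_1$. We set
$$Q(w)=\int_D|\nabla w|^2-aw^2,\qquad\E_X(w)=Q(w)+\e\sum_{x\in X}\psi_x(w)^2,$$
$$m(X,R)=\min\{\E_X(w):\ w\ge0,\ \|w\|_{L^2}=1\}.$$
The minimum is attained, by compactness of the trace. It is continuous in $(X,R,\rho)$, because nearby pairs $(X,R)$ are related by diffeomorphisms which are $C^1$-close to the identity and are translations on each $B(x,1)$. Our eigenvalues are $\mu_k=aR_k^2$, where
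\begin{equation}\label{Rk}
R_k=\sup\{R:\ m(X,R)\ge0\mbox{ for some admissible }X\mbox{ with }\#X\le k\}.
\end{equation}
Clearly $R_k\ge R_0=\sqrt{\lambda_1/a}$. The supremum is finite, since for large $R$ the set $D\setminus\bigcup B(x,1)$ contains a ball of radius $2j/\sqrt a$. By continuity it is attained, and we call the corresponding sets $X$ {\em optimal}. Dilating $X$ and $R$ by a factor larger than $1$ preserves admissibility. Therefore
\begin{equation}\label{opt}
m(X',R_k)\le0\quad\mbox{for all admissible }X'\mbox{ with }\#X'\le k,
\end{equation}
with equality exactly for optimal sets. To use the regularity of the boundary we need
\begin{equation}\label{S}
R\,r_\Omega\ge\e^{-5/4}.
\end{equation}
Whenever we speak of an optimal set, we take $R=R_k$ and assume (\ref{S}).

\begin{lem}\label{L31}
Let $X$ be admissible with $m(X,R)=0$, and let $v$ be a minimizer. Then $v$ is positive and locally Lipschitz, and
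\begin{equation}\label{eqv}
-\Delta v-av=-\e\sum_{x\in X}A_x\pi_x\,\omega_x ,
\end{equation}
\begin{equation}\label{grad}
|\nabla v|\le C(\sqrt\e+1/d)\,v .
\end{equation}
Here $A_x=\psi_x(v)$, and $\pi_x$ is the translate to $\partial B(x,1)$ of $\pi_g$, where $g=v(x+\cdot)$.
\end{lem}

\pf Put $\pi_x=\psi(1)$ if $A_x=0$. We have $\psi_x(w)\le\int\pi_xw\,d\omega_x$, with equality for $w=v$. So nonnegative variations give (\ref{eqv}) with $\ge$ in place of $=$.

Let $z_x$ be the Green potential of $\pi_x\omega_x$ in $B(x,2)$. Then $z_x+|\nabla z_x|\le C$. The function $v+\e A_xz_x$ is nonnegative and superharmonic in $B(x,2)$, and its mean on $\partial B(x,1)$ is at least $A_x/2$. The weak Harnack inequality gives $v\ge(c-C\e)A_x$ in $B(x,3/2)$. Away from the spheres with $A_x>0$, $v$ is superharmonic. Since $D$ is connected, $v$ is locally bounded below by positive constants. Variations of both signs are thus allowed, and (\ref{eqv}) follows.

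Take cutoff functions $\zeta_x$ equal to $1$ on $B(x,5/4)$ and supported in $B(x,3/2)$. The function $\tilde v=v+\e\sum A_x\zeta_xz_x$ satisfies
\begin{equation}\label{tilde}
|\tilde v-v|+|\nabla(\tilde v-v)|\le C\e v,\qquad|\Delta\tilde v|\le C\e\tilde v .
\end{equation}
Now (\ref{grad}) follows from the Harnack inequality and the gradient estimate for $\tilde v$ on balls of radius $\min\{\e^{-1/2},d/2\}$. \fin

Let $x$ be a point of $X$ or a free point. We define $A_x$ and $\pi_x$ in the same way in both cases. In $B(x,1)$ we have $-\Delta v=av$, so $v(x)=P(0,\cdot)\int v\,d\omega_x$. By (\ref{grad}) and Lemma \ref{L23} ii),
\begin{equation}\label{Av}
A_x=c_\rho\,v(x)\,(1+o(\e)),
\end{equation}
where $c_\rho=1+o(1)$ does not depend on $x$.

For $\phi\in H^1_{loc}(D)$, let $\phi_x$ and $V_x$ be the mean and variance of $\phi$ for the probability measure $A_x^{-1}\pi_xv\,\omega_x$. Its density with respect to $\omega_x$ is $1+o(1)$. Put $\DD(\phi)=\int_Dv^2|\nabla\phi|^2$. The trace and Poincar\'e inequalities give
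\begin{equation}\label{var}
A_x^2V_x\le C\int_{B(x,1)}v^2|\nabla\phi|^2 .
\end{equation}
For every $w=\phi v\in H^1_0(D)$ we have
\begin{equation}\label{pic0}
Q(w)\ge\DD(\phi)-\e\sum_{x\in X}A_x^2(\phi_x^2+V_x).
\end{equation}
Indeed, for $w\in C_c^\infty(D)$ one gets equality by testing (\ref{eqv}) with $\phi^2v$, and the general case follows from Fatou's lemma. Combining this with Lemma \ref{L23} iii) and (\ref{var}), we obtain the Picone inequality
\begin{equation}\label{pic}
\E_X(\phi v)\ge(1-C\e)\,\DD(\phi)\qquad\mbox{for }\phi\ge0 .
\end{equation}
In particular, the minimizer $v$ is unique.

\begin{lem}\label{L32}
One can choose $\delta=\delta(N,L)$ so that the following holds. If $X$ is optimal, $x\in X$ and $d(x)<10r$, then there is $y$ with $|y-x|\le2\e^{-1/2}$, $d(y)\ge r$ and $v(y)\ge2v(x)$.
\end{lem}

\pf Let $s=\e^{-1/2}$ and let $\xi\in\partial D$ be closest to $x$. By (\ref{S}) there is $y\in B(\xi,s)$ with $d(y)\ge cs$. Integrating (\ref{grad}) along a nontangential path gives $v(z)\le C(s/d(z))^Cv(y)$ in $D\cap B(\xi,2s)$.

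Extended by zero, $v$ is a subsolution of $-\Delta v\le av$. The local maximum principle with a small exponent $p>0$, for which $d^{-Cp}$ is integrable, gives $v\le Cv(y)$ in $B(\xi,s)$. We apply the boundary H\"older estimate \cite[Chapter 8]{GT} to the function $\tilde v$ of (\ref{tilde}). It gives $v(x)\le C\delta^{c}v(y)$. It remains to take $\delta$ small. \fin

The next lemma expresses that nothing is gained by moving a hole to a free point. The number $T$ in it is an effective resistance between the two positions.

\begin{lem}\label{L33}
Let $X$ be optimal, $x\in X$, and $y$ free. Suppose that $c\le T\le C\log(1/\e)$ and that
$$v(x)^2(\phi_x-\phi_y)^2\le T\,\DD(\phi)\quad\mbox{for all }\phi\in H^1_{loc}(D).$$
Then $v(y)\le v(x)\big(1+(\frac12+o(1))\e T\big)$.
\end{lem}

\pf Let $X'=(X\setminus\{x\})\cup\{y\}$. By (\ref{opt}) there is $\phi\ge0$, $\phi\ne0$, with $\E_{X'}(\phi v)\le0$. By (\ref{pic}), Lemma \ref{L23} iii) and (\ref{var}),
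$$(1-C\e)\DD(\phi)+\e A_y^2\phi_y^2\le\e A_x^2\phi_x^2 .$$
In particular $\phi_x\ne0$. For some $T'=(1+o(1))T$, the hypothesis and the Cauchy--Schwarz inequality give
$$\phi_x^2\ge\frac{(\phi_x-\phi_y)^2}{\e T'}+\frac{A_y^2}{A_x^2}\,\phi_y^2\ge\frac{\phi_x^2}{\e T'+A_x^2/A_y^2}.$$
So $A_x^2/A_y^2\ge1-\e T'$, and we conclude by (\ref{Av}). \fin

We can now prove the main estimate.

\begin{prop}\label{P31}
Let $X$ be optimal. Then $d\ge10r$ on $X$, distinct points of $X$ are at distance more than $5$, and there is a free point.
\end{prop}

\pf If $X$ is empty, this follows from (\ref{S}). Assume it is not. Put $\gamma=\Gamma(1)-\Gamma(r)$, so that $c\le\gamma\le C\log(1/\e)$ and $r^{2-N}=o(\gamma)$. Let $M_x(t;\phi)$ be the mean of $\phi$ on $\partial B(x,t)$.

\medskip
{\em Step 1. A rough comparison.} Let $x$ be in $X$ or free, and $1\le t\le r$. The difference $M_x(t;\phi)-M_x(1;\phi)$ is the integral over the annulus of $|\Gamma'|$ times the radial derivative of $\phi$. The integral of $|\Gamma'|^2$ there is at most $\gamma$. Also $|\phi_x-M_x(1;\phi)|\le o(1)\|\nabla\phi\|_{L^2(B(x,1))}$. Hence
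\begin{equation}\label{res}
|\phi_x-M_x(t;\phi)|\le(\sqrt\gamma+o(1))\,\|\nabla\phi\|_{L^2(B(x,t))}.
\end{equation}
Let now $x\in X$, and let $y$ be free with $|x-y|\le3\e^{-1/2}$. By (\ref{S}), the balls $B(x,r/2)$ and $B(y,r/2)$ are joined by a Harnack chain of at most $C$ balls of radius $cr$. On all these balls $v\ge cv(x)$, by (\ref{grad}). So (\ref{res}) and Poincar\'e's inequality allow $T=C\gamma$ in Lemma \ref{L33}. Thus
\begin{equation}\label{rough}
v(y)\le(1+o(1))\,v(x).
\end{equation}

{\em Step 2. A mean value inequality.} Let $x\in X$ with $d(x)\ge10r$, and $1\le t\le8r$. We have
$$M_x(t;v)-M_x(1;v)=\int\big(\Gamma(\max\{1,|z-x|\})-\Gamma(t)\big)^+\,\Delta v(dz).$$
We insert (\ref{eqv}). By (\ref{grad}), $v$ is comparable to $v(x)$ in $B(x,9r)$. So the term $av$ contributes $O(ar^2)v(x)=o(\e)v(x)$, and
\begin{equation}\label{MV}
\begin{split}
\frac{M_x(t;v)}{v(x)}-1\ge{}&(1-o(1))\,\e\,(\Gamma(1)-\Gamma(t))-o(\e)\\
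&+c\,\e\sum_{x'\in X\setminus\{x\}}\big(\Gamma(|x'-x|+1)-\Gamma(t)\big)^+ .
\end{split}
\end{equation}

{\em Step 3. Near each hole, $v$ is almost maximal at that hole.} Fix a small $\eta>0$. The constants below do not depend on $\eta$, and $\rho$ is taken small in terms of $\eta$. Call $x\in X$ {\em good} if $d(x)\ge10r$ and $v\le(1+\eta)v(x)$ in $B(x,8r)$. Let $Z_x=B(x,4r)\setminus B(x,2r)$.

If $x$ is good, (\ref{MV}) with $t=8r$ gives
$$\#(X\cap B(x,5r))\le1+C\eta\,r^{N-2}/\e\le C\eta\,r^N .$$
So the points which are not free fill a fraction at most $C\eta$ of $Z_x$. At these points $v\le(1+\eta)v(x)$. By (\ref{MV}), the mean of $v$ on $Z_x$ is at least $v(x)$. Consequently
\begin{equation}\label{freept}
\mbox{there is a free }y\in Z_x\mbox{ with }v(y)\ge(1-C\eta^2)v(x).
\end{equation}

We claim that all points of $X$ are good. Otherwise, among those which are not, choose $x$ with $v(x)$ largest. By the definition, or by Lemma \ref{L32}, there is $y$ with $d(y)\ge r$, $|y-x|\le2\e^{-1/2}$ and $v(y)>(1+\eta)v(x)$. By (\ref{rough}), $y$ is not free. Hence $|x'-y|<4$ for some $x'\in X$, and (\ref{grad}) gives $v(x')\ge(1+\eta-o(1))v(x)>v(x)$. Thus $x'$ is good. Applying (\ref{freept}) to $x'$, we find a free $y'$ with $|y'-x|\le3\e^{-1/2}$ and $v(y')\ge(1+\eta/2)v(x)$. This contradicts (\ref{rough}).

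The claim proves the first and the last assertions of the proposition. Since $\eta$ is arbitrary, it also gives $v\le(1+o(1))v(x)$ in $B(x,8r)$. The mean of $v$ on this ball is at least $(1-o(1))v(x)$ by (\ref{MV}), and $|\nabla v|\le Cv(x)/r$ there. It follows that
\begin{equation}\label{flat}
v=(1+o(1))\,v(x)\quad\mbox{in }B(x,6r),\ \mbox{ for all }x\in X .
\end{equation}

{\em Step 4. Separation.} Let $x\in X$ and let $y\in Z_x$ be free. The balls $B(x,r)$ and $B(y,r)$ are disjoint, and
$$|M_x(r;\phi)-M_y(r;\phi)|^2\le Cr^{2-N}\int_{B(x,6r)}|\nabla\phi|^2 .$$
By (\ref{res}) and (\ref{flat}), Lemma \ref{L33} applies with $T=(2+o(1))\gamma$. Hence
$$v(y)/v(x)-1\le(1+o(1))\,\e\gamma .$$
Let $n=\max_{x\in X}\#(X\cap B(x,r))$. The points which are not free fill a fraction at most $Cnr^{-N}$ of $Z_x$, and at these points we use (\ref{flat}). We compare the resulting upper bound for the mean of $v$ on $Z_x$ with the lower bound (\ref{MV}). The leading terms $\e\gamma$ cancel, and we are left with
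\begin{equation}\label{sep}
\sum_{x'\in X\setminus\{x\}}\big(\Gamma(|x'-x|+1)-\Gamma(2r)\big)^+\le o(\gamma)+o(1)\,nr^{2-N}.
\end{equation}
At a point $x$ where $n$ is attained, the left side is at least $c(n-1)r^{2-N}$. So $nr^{2-N}=o(\gamma)$, and the left side of (\ref{sep}) is $o(\gamma)$ for every $x\in X$. A point $x'$ with $|x'-x|\le5$ would contribute at least $\Gamma(6)-\Gamma(2r)\ge c\gamma$. Hence there is no such point. \fin

Next we insert the holes. Whenever $m(X,R)=0$, let $q_x$ and $\ell_x$ be given by Lemma \ref{L24} in the ball $B(x,1)$ with the boundary values $v$. Let $G_x$ be the translate of $G$ to this ball, and put
\begin{equation}\label{defu}
u=v-\sum_{x\in X}G_xq_x .
\end{equation}
The surface terms in (\ref{green}) and (\ref{eqv}) cancel, so that
\begin{equation}\label{equ}
-\Delta u-au=-\sum_{x\in X}q_x,\qquad u\in H^1_0(D).
\end{equation}

\begin{prop}\label{P32}
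Let $X$ be optimal for $R_k$. Then:

i) $\#X=k$ and $R_{k+1}>R_k$;

ii) $u$ solves (\ref{P}) and has exactly one positive and $k$ negative nodal domains;

iii) $m(\beta X,\beta R_k)>0$ for all $\beta<1$ close to $1$.
\end{prop}

\pf i) Let $y$ be free. By (\ref{pic}), $\E_{X\cup\{y\}}(\phi v)\ge\frac12\DD(\phi)+\e\psi_y(\phi v)^2$, which is positive for $\phi\ne0$. So $m(X\cup\{y\},R_k)>0$. Both assertions follow from (\ref{opt}), applied to $k$ and to $k+1$.

ii) Let $\xi$ be a smooth vector field which is constant near each $\bar B(x,1)$ and equals $sz$ outside $\bigcup B(x,2)$, where $s\in\{0,1\}$. The map $\Psi_t=\mathrm{id}+t\xi$ sends $D$ onto $(1+st)D$ and translates the unit balls. Therefore
$$\E_{\Psi_tX}(w\circ\Psi_t^{-1})=\E_X(w)+t\,I_\xi(w)+O(t^2)\|w\|_{H^1}^2,$$
$$I_\xi(w)=\int(|\nabla w|^2-aw^2)\,\mathrm{div}\,\xi-2\,(D\xi\,\nabla w)\cdot\nabla w .$$
Since $v$ is the unique minimizer for $t=0$, the minimizers for small $t$, pulled back to $D$, converge to $v$ in $H^1_0$. Using $\E_X\ge0$ and $\E_X(v)=0$, we get
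\begin{equation}\label{deriv}
m(\Psi_tX,(1+st)R_k)=t\,I_\xi(v)+o(t)\quad\mbox{as }t\to0 .
\end{equation}
Moreover $I_\xi(v)=I_\xi(u)$, because $D\xi=0$ where $u\ne v$.

Take $s=0$ and $\xi$ supported in one ball $B(x,2)$, equal to a vector $e$ near $\bar B(x,1)$. By Proposition \ref{P31}, $\Psi_tX$ is admissible for small $t$ of either sign. So (\ref{opt}) and (\ref{deriv}) give $I_\xi(u)=0$. On the other hand, by (\ref{equ}) and (\ref{cell}),
$$I_\xi(u)=2\int(\Delta u+au)\,\xi\cdot\nabla u=2\int q_x\,e\cdot\nabla u=-2\,(e\cdot\ell_x)\int q_x .$$
Thus $\ell_x=0$ for all $x$, and ii) follows from Lemma \ref{L24}.

iii) Take $s=1$ and $\xi\equiv x$ near $\bar B(x,1)$. Then $I_\xi(u)$ is also the inner variation along $\xi$ of $Q(u)-\rho^{-2}\int(u^-)^2$. The function $u$ is critical for this functional, and $\xi(z)-z$ has compact support in $D$. So we may compute this variation with the field $z$:
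$$I_\xi(u)=(N-2)\int|\nabla u|^2-N\int\big(au^2+\rho^{-2}(u^-)^2\big)=-2\int|\nabla u|^2<0 .$$
Now iii) follows from (\ref{deriv}). \fin

It remains to show that $R_k\to\infty$. For this we use a lattice.

\begin{lem}\label{L34}
Let $\tau\in(0,1/2]$, and let $\rho$ be small in terms of $N$, $L$, $\tau$. If $R$ satisfies (\ref{S}) and $(1-\tau)\e k\ge a|R\Omega|$, then $R_k>R$.
\end{lem}

\pf Define $h$ by $ah^N=(1-\tau)\e$. Then $h\to\infty$ and $h\le1/\e$. Let $X$ consist of the centers of those cubes of a grid of side $h$ which lie in $\{d\ge r\}$. This set is admissible and $\#X\le k$.

Let $w\ge0$, let $Y$ be one of these cubes, with center $x$, and put $\bar w=\int w\,d\omega_x$. As in (\ref{res}), $\int_Y(w-\bar w)^2\le Ch^N\log h\int_Y|\nabla w|^2$. Since $\psi_x(w)=(1+o(1))\bar w$,
$$a\int_Yw^2\le(1+\tau)ah^N\bar w^2+\frac C\tau\,\e\log h\int_Y|\nabla w|^2\le\e\psi_x(w)^2+\frac14\int_Y|\nabla w|^2 .$$
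The rest of $D$ lies in $\{d\le C/\e\}$. By (\ref{S}) and Poincar\'e's inequality, the integral of $aw^2$ over it is at most $Ca\e^{-2}\int_D|\nabla w|^2=C\e\int_D|\nabla w|^2$. Thus $\E_X(w)\ge\frac12\int|\nabla w|^2$. So $m(X,R)>0$ and $R_k>R$. \fin

\noindent{\bf Proof of Theorem \ref{T1}.} Choose $\rho_*(N,L)$ so that all the preceding results hold for $\rho\le\rho_*$, with $\tau=1/2$ in Lemma \ref{L34}. Let $\alpha_*$ correspond to $\rho_*$ by (\ref{par}). For $\alpha\ge\alpha_*$, Lemma \ref{L34} gives $R_k\to\infty$. So $R_k$ satisfies (\ref{S}) for large $k$, and Proposition \ref{P32} proves the last assertion of the theorem.

Since $R_k\ge\sqrt{\lambda_1}\,\e^{-3/2}$, condition (\ref{S}) holds for all $k\ge0$ as soon as $\e^{1/4}\le\sqrt{\lambda_1}\,r_\Omega$. This defines $\alpha_0\ge\alpha_*$. Proposition \ref{P32} then gives i) and the strict inequalities.

By compactness of admissible sets and continuity of $m$, $R_k$ is upper semicontinuous in $\rho$. Let $X$ be optimal and let $\beta<1$ be close to $1$. The pair $(\beta X,\beta R_k)$ satisfies the admissibility conditions strictly, and $m(\beta X,\beta R_k)>0$. Both facts persist for nearby values of $\rho$. Hence $R_k$ is also lower semicontinuous, which proves ii). \fin

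\noindent{\bf Proof of Theorem \ref{T2}.} Write $R=R_k$ and $\mu=aR^2$. By (\ref{par}),
$$\frac{a|R\Omega|}\e=a^{1-N/2}\,\Gamma(j\rho)\,|\Omega|\mu^{N/2}=(1+o(1))\,\Gamma(j/\sqrt\alpha)\,|\Omega|\mu^{N/2}.$$
So the upper bound follows from Lemma \ref{L34} with $R=R_k$.

For the lower bound, let $X$ be optimal and $t=R\mu^{-1/4}$. Let $\zeta\ge0$ be the first Dirichlet eigenfunction of $B_t$, normalized in $L^2$. If $d(y)>t$, then
$$0\le\E_X(\zeta(\cdot-y))\le\frac{j^2}{t^2}-a+(1+o(1))\,\e\sum_{x\in X}\int\zeta(\cdot-y)^2d\omega_x .$$
Integrating over these $y$, we obtain
$$(1+o(1))\,\e k\ge aR^N(1-j^2\mu^{-1/2})\,\big|\{z\in\Omega:\ \mathrm{dist}(z,\partial\Omega)>\mu^{-1/4}\}\big| .$$
This gives the lower bound when $\alpha$ and $\mu$ are large. \fin

\section{Nonlinear Bifurcation from the Higher Eigenvalues}

The optimal sets need not be isolated, and we do not know the degree of the corresponding eigenfunctions. We use instead that they maximize a function of finitely many variables, a property which is stable under perturbation. First we show that the problem with fixed centers is nondegenerate.

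\begin{lem}\label{L41}
Let $X$ be optimal, let $u$ be given by (\ref{defu}), and put $O_x=\{q_x>0\}$. Suppose that $\dot u\in H^1_0(D)$ and $\dot\ell_x\in\R^N$ satisfy
$$-\Delta\dot u-a\dot u=-\sum_{x\in X}\dot q_x,\qquad\int(z-x)\dot q_x=0,$$
where $\dot q_x=-\rho^{-2}\,1_{O_x}\,(\dot u+\dot\ell_x\cdot(z-x))$. Then $\dot u$ is a multiple of $u$, and all $\dot\ell_x$ vanish.
\end{lem}

\pf Put $\dot v=\dot u+\sum G_x\dot q_x$ and $\phi=\dot v/v$. Fix $x\in X$, translate it to the origin, and drop the index from $A$, $V$, $\pi$, $q$, $\dot q$, $\dot\ell$. Write $\dot q=sq+h_\rho$, where $s\in\R$ and $h$ is orthogonal to the affine functions. In $O_x$ we have
$$v=Gq-\rho^2q,\qquad\dot v-sv=Gh_\rho-\rho^2h_\rho-\dot\ell\cdot z .$$
In $B_1$ we have $\dot v-sv=P(v(\phi-s))$. Integrating the second identity against $q$ and against $h_\rho$, we get
\begin{equation}\label{two}
\e A^2(\phi_x-s)=\int p_hv\,d\omega,\qquad\int p_hv(\phi-s)\,d\omega=\frac{\kappa(h)}\e .
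\end{equation}
Let $b=\|h\|/(\e A)$. By (\ref{hh}) and (\ref{two}), $|\phi_x-s|\le C\rho b$ and $c\theta b\le C\rho(\sqrt V+|\phi_x-s|)$. Hence $b+|\phi_x-s|\le\sqrt V$.

By (\ref{green}), $(-\Delta-a)\dot v$ is the sum over $x\in X$ of the measures $-(s\e A\pi+p_h)\omega_x$. The first identity in (\ref{two}) gives
$$\int(s\e A\pi+p_h)\,\dot v\,d\omega=\e A^2\phi_x^2+\int p_hv(\phi-\phi_x)\,d\omega\ge\e A^2(\phi_x^2-V).$$
Thus $Q(\dot v)\le-\e\sum A_x^2(\phi_x^2-V_x)$. Together with (\ref{pic0}) and (\ref{var}), this yields $\DD(\phi)\le C\e\DD(\phi)$. So $\phi$ is constant. Then $h=0$ and $s=\phi$ in every ball, whence $\dot u=\phi u$ and $\dot\ell_x=0$. \fin

\noindent{\bf Proof of Theorem \ref{T3}.} Here $\rho$, $k$ and $D=R_k\Omega$ are fixed. Let $\tilde f=f$ on $[0,\infty)$ and $\tilde f=\alpha f$ on $(-\infty,0)$. For small $u$ and $\mu$ near $\mu_k$, problem (\ref{BP}) is $-\Delta u=\mu u^+-\alpha\mu u^-+\tilde f(u)$. Put $f_t(s)=R_k^{-2}\tilde f(ts)/t$ for $t>0$, and $f_0=0$. Then $f_t\to0$ in $C^1_{loc}$ as $t\to0$.

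For $U\in C(\bar D)$ and $\ell=(\ell_x)_{x\in X}$, define
$$F_x=\rho^{-2}\,1_{B(x,K\rho)}\,(U+\ell_x\cdot(z-x))^-,\qquad H=a\int U^2+\rho^2\sum_{x\in X}\int F_x^2 .$$
We consider the following system for $(U,\ell,\tau)$, with parameters $(X,t)$:
\begin{equation}\label{sys}
\begin{gathered}
U=(-\Delta)^{-1}\Big[\tau\Big(aU-\sum F_x\Big)+f_t(U)\Big],\\
\int(z-x)F_x=0\quad(x\in X),\qquad H=1 .
\end{gathered}
\end{equation}
Let $\mathcal M\subset\R^{Nk}$ be the compact set of ordered optimal configurations. For $X_0\in\mathcal M$ and $t=0$, a solution is $(U_0,0,1)$, where $U_0$ is a positive multiple of (\ref{defu}). The zero set of $U_0$ has measure zero, so the system is strictly differentiable in $(U,\ell,\tau,X)$ at this point.

The linearization in $(U,\ell,\tau)$ is Fredholm of index zero. Let $(\dot u,\dot\ell,\dot\tau)$ be in its kernel. Testing the linearized differential equation with $U_0$ gives $\dot\tau=0$. Lemma \ref{L41} and the linearization of $H=1$ then give $\dot u=0$ and $\dot\ell=0$. By the implicit function theorem, (\ref{sys}) has a locally unique solution for $(X,t)$ near $(X_0,0)$. It is continuous in $(X,t)$ and Lipschitz in $X$.

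We identify this solution for $t=0$. If $X$ is near $X_0$, then $m(X,R_k)\le0$. By Proposition \ref{P32} iii) and continuity, there is $\beta=\beta(X)\le1$ with $m(\beta X,\beta R_k)=0$, and we can choose it so that $\beta\to1$ as $X\to X_0$. We take $\beta=1$ on $\mathcal M$, while necessarily $\beta<1$ outside $\mathcal M$.

Let $u$ be given by (\ref{defu}) for the pair $(\beta X,\beta R_k)$. By (\ref{equ}) and Lemma \ref{L24}, a positive multiple of $u(\beta\,\cdot)$ solves (\ref{sys}) with $\tau=\beta^2$ and a suitable $\ell$. As $X\to X_0$, the minimizers $v$ converge, by uniqueness. By Lemma \ref{L23} i), (\ref{cell}) and elliptic estimates, this solution tends to $(U_0,0,1)$. It is therefore the one given by the implicit function theorem.

In particular $U_0$ depends continuously on $X_0\in\mathcal M$. The local solutions thus fit together on a compact neighborhood $\mathcal U$ of $\mathcal M$, for small $t$. On $\mathcal U$ define
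$$\Phi_t(X)=\int_D\Big(|\nabla U|^2-2\int_0^Uf_t(s)\,ds\Big).$$
Testing (\ref{sys}) with $U$ gives $\Phi_0=\tau=\beta^2$. So $\Phi_0=1$ on $\mathcal M$ and $\Phi_0<1$ on $\mathcal U\setminus\mathcal M$. Since $\Phi_t\to\Phi_0$ uniformly, $\Phi_t$ attains its maximum at an interior point $X_t$, and $\mathrm{dist}(X_t,\mathcal M)\to0$.

By (\ref{sys}), the derivative in $U$ of the integral defining $\Phi_t$ is $\tau\,\partial_UH$, and $\partial_\ell H=0$. Differentiating $H=1$ with respect to a center $x$, we find
$$\nabla_x\Phi_t=-\tau\,\partial_xH=-2\tau\,\ell_x\int F_x .$$
There is no boundary term, because $F_x$ vanishes near $\partial B(x,K\rho)$. Hence $\ell=0$ at $X_t$.

Take a sequence $t\to0$ along which $X_t\to X_0\in\mathcal M$. Then $\tau\to1$ and $U\to U_0$ in $C(\bar D)\cap C^1_{loc}(D)$. In each ball $\bar B(x,K\rho)$, $x\in X_0$, the function $U$ therefore has the same nodal structure as $U_0$. In the complement $D'$ of these balls, $-\Delta U=b\,U$ with $b\to a$ uniformly, and $U\ge0$ on $\partial D'$. Since $\lambda_1(D')>\lambda_1(\{U_0>0\})=a$, the maximum principle gives $U>0$ in $D'$.

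Thus $\sum F_x=\rho^{-2}U^-$. The function $tU(R_k\,\cdot)$ solves (\ref{BP}) with $\mu=\tau\mu_k$, and it has exactly one positive and $k$ negative nodal domains. \fin

\end{document}
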